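# Restrictions of the regular sheaf: integral coefficients and symplectic singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Macerato computed the equivariant cohomology of the !-restriction of the regular sheaf to the affine Grassmannian of a Levi subgroup. Ginzburg extended this to all homomorphisms of reductive groups. Both work in characteristic zero. We prove the theorem for all homomorphisms over ℤ[1/N], for an explicit N, and in every characteristic prime to N. We then show that the resulting varieties have symplectic singularities in characteristic zero and are strongly F-regular in almost every positive characteristic. This covers the Moore–Tachikawa varieties and the affine closure of $T^*(G/U_P)$ in all types, and proves a conjecture of Fu and Liu.

## 1. Introduction

Let $\rho:H\to G$ be a homomorphism of complex connected reductive groups. Fix maximal tori $S\subset H$ and $T\subset G$ with $\rho(S)\subset T$. We also write $\rho$ for the induced map $\mathrm{Gr}_H\to \mathrm{Gr}_G$. Let $\mathcal R_k$ be the regular sheaf with coefficients in $k$, which corresponds to $\mathcal O(\check G_k)$ under geometric Satake [MV]. We study the algebra
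$$A_k(\rho)=H^*_H(\mathrm{Gr}_H,\rho^!\mathcal R_k).$$

Put $R_G=H_G^*(\mathrm{pt})$ and $\mathfrak c_G=\operatorname{Spec}R_G$. Let $J_G\to\mathfrak c_G$ be the regular centralizer of $\check G$, and let $\mathcal S\cong\mathfrak c_G$ be a Kostant slice. Then $\mathcal W_G=\check G\times\mathcal S$ is a $J_G$-torsor over $\check{\mathfrak g}_{\rm reg}$. The map $\check T\to\check S$ dual to $\rho$ induces a homomorphism $\rho_J:J_G\times_{\mathfrak c_G}\mathfrak c_H\to J_H$ (see §4). Define
$$Y(\rho)=(\mathcal W_G\times_{\mathfrak c_G}J_H)/J_G .$$
This is the induced $J_H$-torsor over $\Sigma^\circ=\check{\mathfrak g}_{\rm reg}\times_{\mathfrak c_G}\mathfrak c_H$. It is smooth and quasi-affine. A bar will denote affine closure.

### Previous results

With coefficients of characteristic zero, the following is known.

* Ginzburg and Riche [GR] treated $H=T$.
* Macerato [Ma] proved $A(L\subset G)\cong\mathcal O(T^*(\check G/(\check U,\psi_L)))$ for a Levi subgroup $L$. He notes that his argument does not extend to integral coefficients. Macerato, Wei and Yu [MWY] added loop rotation.
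* Ginzburg [Gi] proved $A(\rho)\cong\mathcal O(Y(\rho))$ for every $\rho$, and showed that this ring is finitely generated and normal. His proof uses weights.

Modular results for the extreme cases $H=1,T,G$ appear in [AR], [MR], [YZ] and [Ri].

Symplectic singularities were established in the following cases.

* For $\overline{T^*(\check G/\check U)}$, by Jia [Ji] for $SL_n$ and by Gannon [Ga] in general.
* For $\overline{T^*(\check G/\check U_P)}$ with $\check G=GL_n$ or $SL_n$, by Gannon and Webster [GW]. The general case is equivalent to a conjecture of Fu and Liu [FL, Theorem 1.6 and Conjecture 1.7].
* For the transfer varieties $\overline{\mathrm{Wh}_{H\to G}}$, where $\mathrm{Wh}_{H\to G}=Y(H\to H\times G)$, by Dias and Ginzburg [DG] when $H$ and $G$ are products of general linear groups.

The last two results realize the variety as a Coulomb branch and apply Bellamy's theorem [Be]. The papers [Gi] and [DG] also consider duals of cotangent representations, a different family.

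### New results

Call an integer $N\ge1$ *admissible for $G$* if:

* **(a)** every bad prime of $G$, and every prime dividing $|\pi_1(G_{\rm der})|\,|\pi_1(\check G_{\rm der})|$, divides $N$;
* **(b)** some virtual representation of $G$ has a trace form $\kappa$ on $X_*(T)$ that is perfect over $\mathbb Z[1/N]$.

Call $N$ *admissible for $\rho$* if it is admissible for $G$ and $H$, and:

* **(c)** no nonzero weight of $S$ on $\operatorname{Lie}G$ is divisible in $X^*(S)$ by a prime $p\nmid N$.

Admissible integers always exist. If $N$ is admissible for $G$, then it is admissible for all Levi inclusions and all diagonals $G\to G^b$. For $GL_n$ one can take $N=1$. For semisimple $G$ one can take the product of the primes that are not very good. Indeed, the gcd of the Dynkin indices of a simply connected simple group involves only bad primes, and an Adams operation makes a virtual representation descend to $G$.

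**Theorem A.** *Let $N$ be admissible for $\rho$. Let $k$ be a field or a principal ideal domain in which $N$ is invertible.*

1. *There is an isomorphism of graded $R_H$-algebras $A_k(\rho)\cong\mathcal O(Y(\rho)_k)$, equivariant for $\check G$ and $J_H$.*
2. *This algebra is free over $R_H$, finitely generated over $k$, and equal to $A_{\mathbb Z[1/N]}(\rho)\otimes k$.*
3. *For a Levi subgroup $L\subset G$ it is $\mathcal O(T^*(\check G/(\check U,\psi_L))_k)$.*

In particular, Macerato's theorem for $GL_n$ holds over $\mathbb Z$.

**Theorem B.** *Let $k$ be an algebraically closed field and let $\rho$ be arbitrary.*

1. *If $\operatorname{char}k=0$, then $\operatorname{Spec}A_k(\rho)$ has symplectic singularities. In particular it is Gorenstein with rational singularities.*
2. *If $\operatorname{char}k=p\nmid N|W_H|$ with $N$ admissible for $\rho$, then $A_k(\rho)$ is Gorenstein and strongly F-regular.*

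**Corollary C.** *In characteristic zero, the following have symplectic singularities for all connected reductive groups:*

1. *the affine closure of Macerato's variety $T^*(\check G/(\check U,\psi_L))$;*
2. *every transfer variety $\overline{\mathrm{Wh}_{H\to G}}$;*
3. *the Moore–Tachikawa varieties $\operatorname{Spec}H_G^*(\mathrm{Gr}_G,\mathcal R\otimes^!\cdots\otimes^!\mathcal R)$ of [BFN2];*
4. *$\overline{T^*(\check G/\check U_P)}$ for every parabolic subgroup. Hence the conjecture of Fu and Liu holds.*

Over fields of characteristic zero, Theorem A is due to Macerato and Ginzburg. Its integral and modular cases are new, as are Theorem B and Corollary C beyond the cases listed above. We do not treat loop rotation.

## 2. Facts about the dual group

Put $\Lambda=\mathbb Z[1/N]$. Schemes are over $\Lambda$ unless stated otherwise. Write $\mathfrak t=\mathfrak c_T$ and $\mathfrak s=\mathfrak c_S$, and let $\Delta_G\in R_G$ be the product of all roots.

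Condition (a) says that every prime $p\nmid N$ is pretty good [He]. In particular, roots and coroots are nonzero mod $p$, and two non-proportional roots stay linearly independent mod $p$.

We identify $\mathfrak t$ with $\check{\mathfrak t}$ by $\kappa$. The form $\kappa^{-1}$ extends over $\mathbb Q$ to an invariant form on $\check{\mathfrak g}$. Its value on a pair of opposite root vectors is the ratio of the primitive vectors $\kappa^{-1}(\alpha)$ and $\alpha^\vee$, which is a unit of $\Lambda$. So this form is perfect over $\Lambda$.

Let $\check B=\check T\check U$ and $\check B^-=\check T\check U^-$ be the standard Borel subgroups. Let $h$ be the sum of the positive coroots of $\check G$, and put $t*y=t^2\operatorname{Ad}_{h(t)^{-1}}y$. Let $e$ be a sum of generators of the simple root spaces.

**(K1)** The ring $R_G=R_T^W$ is polynomial, and $R_T$ is free over it, compatibly with base change [De]. The adjoint quotient is a flat map $\chi:\check{\mathfrak g}\to\mathfrak c_G$, smooth on $\check{\mathfrak g}_{\rm reg}$.

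**(K2)** There is a $*$-stable slice $\mathcal S\ni e$ with $\check U^-\times\mathcal S\cong e+\check{\mathfrak b}^-$ and $\mathcal S\cong\mathfrak c_G$. Its centralizer $J_G$ is smooth and commutative. The map $\mathcal W_G\to\check{\mathfrak g}_{\rm reg}$, $(g,s)\mapsto\operatorname{Ad}_gs$, is a $J_G$-torsor. We grade $\mathcal O(\mathcal W_G)$ by $t(g,s)=(gh(t),t*s)$.

**(K3)** For $x\in\check{\mathfrak t}$, the centralizer of $e+x$ lies in $\check B$. This gives a homomorphism $J_G\times_{\mathfrak c_G}\mathfrak t\to\check T\times\mathfrak t$, which is an isomorphism where $\Delta_G$ is invertible.

Over algebraically closed fields these facts are in [Ri, §§2–3]. They pass to $\Lambda$ as in [Ri, §4]. Chevalley restriction is bijective over $\Lambda$ because it is bijective over $\mathbb Q$ and injective mod $p$. The map $\operatorname{ad}e:\check{\mathfrak u}^-\to\check{\mathfrak b}^-$ is injective mod $p$, so its image has a graded complement, which defines $\mathcal S$. The rest can be checked on geometric fibres or follows by flatness.

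**(K4)** Over an algebraically closed field we use the following [Ja2, He].

* An element is regular if and only if it lies in finitely many Borel subalgebras.
* The irregular locus has codimension at least 2 in each fibre of $\chi$.
* The fibre $\mathcal N=\chi^{-1}(0)$ is normal, and $\mathcal O(\mathcal N)=\mathcal O(T^*(\check G/\check B))$. It has rational singularities in characteristic zero.
* There are finitely many nilpotent orbits. Each is stable under dilation and carries the Kirillov–Kostant symplectic form.

**(K5)** Let $P\to\mathfrak c_G$ be smooth, affine and $\mathbb G_m$-equivariant. Every fixed $\Lambda$-point over $0$ extends to an equivariant section. To see this, lift the point equivariantly to successive infinitesimal neighbourhoods of $0$. Since $R_G$ is positively graded, the lifts define a graded map $\mathcal O(P)\to R_G$.

## 3. The topological theorem

In this section the coefficient ring $k$ is as in Theorem A. Cohomology of $\rho^!F$ means the colimit over closed finite unions of $H(\mathbb C[[t]])$-orbits.

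We use the usual consequences of parity. If ordinary cohomology is free and lies in degrees of one parity, then equivariant cohomology is free and commutes with change of group and of coefficients. On a projective variety, Verdier duality then becomes duality of modules.

The Iwahori cell $C_\nu\ni t^\nu$ is $T$-equivariantly a vector space. Its weights are roots $\alpha$ with $\langle\alpha,\nu\rangle>0$.

Call a $\check G_k$-module $V$ *good* if it is finite free over $k$ and has a good filtration over every algebraically closed field over $k$. Let $F_V$ be the corresponding perverse sheaf. Truncation by finite saturated sets of weights writes $\mathcal O(\check G)$ as an increasing union of good submodules with good successive quotients [Ja1, II.4.20, II.A, II.B].

**Lemma 3.1.** *Let $V$ be good and $x\in\mathrm{Gr}_G$. Then $H^*(i_x^!F_V)$ is free and lies in degrees of one parity, determined by the component of $x$. The map $H^*(i_x^!F_V)\to H^*(\mathrm{Gr}_G,F_V)$ is split injective.*

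*Proof.* By universal coefficients we may assume that $k$ is an algebraically closed field. The parity statement is then the Mirković–Vilonen conjecture, proved in good characteristic in [AR, MR]. Also, tilting modules correspond to parity sheaves [MR]. By equivariance we may take $x=t^\nu$.

Suppose first that $V$ is tilting. Dually, we must show that the cohomology of a parity sheaf surjects onto its stalk at $x$. This is due to Fiebig and Williamson [FW], and we recall an argument. It suffices to treat $\pi_*k$ for a Bott–Samelson resolution $\pi:\tilde X\to X$ of a Schubert variety containing $x$. Choose a generic cocharacter of $T\times\mathbb G_m^{\rm rot}$ contracting an open neighbourhood $U$ of $x$ onto $x$. Then $(\pi_*k)_x$ has cohomology $H^*(\pi^{-1}U)$. The set $\pi^{-1}U$ is an open union of Białynicki-Birula cells of the smooth projective variety $\tilde X$. Hence $H^*(\tilde X)\to H^*(\pi^{-1}U)$ is onto.

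This settles characteristic zero. In characteristic $p$, embed $V$ in $Q=V\otimes\operatorname{End}(\mathrm{St}_n)$, where $\mathrm{St}_n$ is the $n$-th Steinberg module of a suitable central cover of $\check G$. For $n\gg0$, Kempf vanishing shows that $V^*\otimes\mathrm{St}_n$ has a good filtration. Tensor products preserve good filtrations, so $Q$ is tilting, and $Q/V$ is good [Ja1, II.4]. By parity, $H^*(i_x^!F_V)$ injects into $H^*(i_x^!F_Q)$, which injects into $H^*(F_Q)$. The composite factors through $H^*(F_V)$. ∎

**Lemma 3.2.** *Let $Z$ be an $S$-variety paved by $S$-stable cells, each isomorphic to a representation of $S$. Let $E\in D^b_S(Z,k)$ have cohomology sheaves that are constant on cells, free, and zero in odd degrees. Let $\Gamma\subset H^*_S(Z,E)$ be a graded submodule that surjects onto every ordinary stalk $H^*(E_z)$.*

*Then $E$ is a sum of shifted constant sheaves on each cell. The module $H^*_{S,c}(Z,E)$ is free, even, and spanned by $H^*_{S,c}(Z)\cdot\Gamma$.*

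*Proof.* Elements of $\Gamma$ lifting a homogeneous basis of a stalk define an isomorphism $\bigoplus k[-2n_i]\to E$ on its cell. For one cell, the Thom isomorphism gives the result. In general, remove an open cell. By induction and parity, the long exact sequences for $k$ and for $E$ break into short exact sequences. They are compatible with multiplication by $\Gamma$, and the claim follows. ∎

**Products.** Identify $\mathrm{Gr}_G$ with the group of based polynomial loops in a maximal compact subgroup, compatibly with $\rho$. Convolution becomes $m_*(F\boxtimes F')$, where $m$ is the group law. The lax monoidal structure on $\rho^!$ [Ma, §2.2] is the base change map $m_*(\rho\times\rho)^!\to\rho^!m_*$. By definition, it is adjoint to the map induced by the counit of $(\rho\times\rho)^!$. Hence for any homomorphism $\phi:H'\to H$, the pushforward
$$H^*_{H'}(\mathrm{Gr}_{H'},(\rho\phi)^!F)\to H^*_{H'}(\mathrm{Gr}_H,\rho^!F)\tag{3.1}$$
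is compatible with products.

Apply this to the factorization $H\to H\times G\to G$ of $\rho$ through its graph. With the Künneth formula, we obtain a map compatible with products:
$$\Theta:H_H^*(\mathrm{Gr}_H,\rho^!F_V)\to H^H_*(\mathrm{Gr}_H)\otimes_{R_G}H_G^*(\mathrm{Gr}_G,F_V).$$

The next statement is an integral form of Ginzburg's description by homomorphisms over the cohomology ring [Gi].

**Proposition 3.3.** *For good $V$, the map $\Theta$ is injective. Its image consists of the elements $\sum a_i\otimes v_i$ such that*
$$\sum(\rho^*b\cap a_i)\otimes v_i=\sum a_i\otimes bv_i\qquad\text{for all }b\in H_G^*(\mathrm{Gr}_G).$$

*Proof.* By faithful flatness of $R_S$ over $R_H$, we may work $S$-equivariantly. We may also assume that $F_V$ lives on one component. Let $E$ be its Verdier dual, shifted to have even stalks. Fix closed finite unions of orbits $Z\subset\mathrm{Gr}_H$ and $X\subset\mathrm{Gr}_G$, with $X$ containing $\rho(Z)$ and the support of $E$.

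Put $\Gamma=H_S^*(X,E)$. By Lemma 3.1 and parity, $\Gamma$ surjects onto all stalks of $E$, hence onto all stalks of $\rho^*E$. By Lemma 3.2,
$$\theta:H_S^*(Z)\otimes_{H_S^*(X)}\Gamma\longrightarrow H^*_S(Z,\rho^*E)$$
is surjective. We claim that its kernel is $R_S$-torsion. Granting this, the $R_S$-dual of $\theta$ is an isomorphism. That dual is $\Theta$ on $Z$, with the stated target. The colimit over $Z$ then gives the proposition.

To prove the claim, tensor with $K=\operatorname{Frac}R_S$. By (a) and (c), every nonzero weight of $S$ on a cell of $Z$ or $X$ is nonzero in $R_S$. On a cell, restriction of compactly supported cohomology to the fixed locus is multiplication by a product of such weights. So restriction to $Z^S$ and to $X^S$ is an isomorphism over $K$, for constant coefficients and for $\rho^*E$ and $E$.

The set $Z^S$ is finite. Thus $\theta_K$ is the direct sum, over $t^\mu\in Z^S$, of the maps
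$$\Gamma_K/I_x\Gamma_K\to H^*_S(E_x)_K .$$
Here $x=t^{\rho\mu}$, and $I_x\subset H_S^*(X^S)_K$ is the kernel of restriction to $x$.

Every weight $\alpha$ of $C_{\rho\mu}$ satisfies $\langle\alpha,\rho\mu\rangle>0$, so it is nontrivial on $S$. Hence $\{x\}=C_{\rho\mu}^S$ is a whole cell of $X^S$, and $X^S\setminus\{x\}$ is paved by the other cells. The kernel of $\Gamma_K\to H^*_S(E_x)_K$ is the image of $H^*_{S,c}(X^S\setminus\{x\},E)_K$. By Lemma 3.2, this is spanned by $H^*_{S,c}(X^S\setminus\{x\})\cdot\Gamma$. So the kernel lies in $I_x\Gamma_K$, and $\theta_K$ is injective. ∎

## 4. Proof of Theorem A(1)

The next result is known over $\mathbb C$ [BFM, BF]. Integral and modular forms for almost simple groups are in [YZ, Ri]. We include a proof in the generality we need.

**Proposition 4.1.** *Over $\Lambda$, and hence over $k$, there are isomorphisms*
$$\operatorname{Spec}H_G^*(\mathrm{Gr}_G,\mathcal R)\cong\mathcal W_G,\qquad \operatorname{Spec}H^G_*(\mathrm{Gr}_G)\cong J_G,$$
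*compatible with gradings and actions. The homomorphism in (K3) is induced by pushforward from $\mathrm{Gr}_T$.*

*Proof.* The functor $\omega(V)=H_G^*(\mathrm{Gr}_G,F_V)$ is an exact symmetric tensor functor on modules that are finite free over $\Lambda$ [YZ, §2]. Its fibre at $0\in\mathfrak c_G$ is the forgetful functor, graded by $h$. Therefore $\mathcal W'=\operatorname{Spec}H_G^*(\mathcal R)$ is the $\check G$-torsor of tensor isomorphisms $\xi$ from $\omega$ to the forgetful functor. It has a tautological point $\xi_0$ over $0$.

The flat commutative group scheme $J'=\operatorname{Spec}H_*^G(\mathrm{Gr}_G)$ acts on $\omega$ by tensor automorphisms. The coaction is $\Theta$ for $\rho=\mathrm{id}$.

Let $K=\operatorname{Frac}R_T$, a field of characteristic zero. Localization at the points $t^\nu$ gives $J'_K=\check T_K$ and a decomposition $\omega(V)_K=\bigoplus_\nu\omega_\nu(V)$ into weight spaces. By [MV], $\dim\omega_\nu(V)=\operatorname{rk}V_\nu$.

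*The moment map.* The determinant line bundle of the virtual representation in (b) gives a class $c\in H^2_G(\mathrm{Gr}_G)$ with $c|_{t^\nu}=\kappa(\nu)$. It acts on $\omega_\nu(V)$ by $\kappa(\nu)$, so it is a derivation of $\omega$ commuting with $J'$. Thus $\mathsf m(\xi)=\xi c\xi^{-1}$ is a $\check G$-equivariant, $J'$-invariant map $\mathcal W'\to\check{\mathfrak g}$ of degree 2. Comparing eigenvalues on all $V$ shows that $\chi\circ\mathsf m$ is the structure map $\mathcal W'\to\mathfrak c_G$.

*Regularity.* The element $e=\mathsf m(\xi_0)$ has $h$-weight 2, so $e=\sum e_i$ with $e_i$ in the root space of the simple root $\alpha_i$ of $\check G$. Since $\chi\circ\mathsf m$ is smooth, $d\chi$ is surjective at $e$ in every geometric fibre.

Suppose that $e_i=0$ in some geometric fibre. For general $x\in\ker d\alpha_i$, the element $e+x$ is then conjugate to $x$. The gradients at $x$ of invariant polynomials are fixed by the centralizer of $x$, so they lie in $\ker d\alpha_i$. Thus $d\chi$ is not surjective at $e+x$. This condition is closed, so it also holds at $e$, a contradiction. Hence each $e_i$ generates its root space, and we use this $e$ in §2.

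The locus where $\mathsf m$ is irregular is the preimage of a closed $\mathbb G_m$-stable subset of $\mathfrak c_G$ that misses the zero section. So it is empty.

*Trivialization.* By (K2), $\mathsf m^{-1}(\mathcal S)\to\mathfrak c_G$ is a $J_G$-torsor. The grading action, corrected by $h^{-1}$, preserves it and fixes $\xi_0$. By (K5) it has an equivariant section. This identifies $\mathcal W'$ with $\mathcal W_G$ and gives a homomorphism $J'\to J_G$.

Over $K$ both groups are $\check T_K$, acting by $\nu$ on the $\kappa(\nu)$-eigenspace of $c$. So the homomorphism is the identity over $K$. Both identifications with $\check T$ already hold over $R_T[\Delta_G^{-1}]$. Hence $\mathcal O(J_G)\subset\mathcal O(J')$, with equality after inverting $\Delta_G$.

Equality also holds over $\mathbb Q$. For a spherical Schubert variety $X$, the ring $H^*(X,\mathbb Q)$ is pure, so it injects into $IH^*(X,\mathbb Q)$ and acts faithfully on it. By graded Nakayama, the matrix coefficients of $IH^*_G(X,\mathbb Q)$ span $H^G_*(X,\mathbb Q)$. These coefficients come from $\mathcal O(J_G)_{\mathbb Q}$.

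Finally, $\Delta_G$ is a nonzerodivisor in $\mathcal O(J_G)/p$ for every $p\nmid N$. Therefore $\mathcal O(J_G)_{\mathbb Q}\cap\mathcal O(J_G)[\Delta_G^{-1}]=\mathcal O(J_G)$, and $J'=J_G$. ∎

Define $\rho_J$ as the spectrum of $\rho_*:H^H_*(\mathrm{Gr}_H)\to H_*^H(\mathrm{Gr}_G)$. By Proposition 4.1, it is compatible through (K3) with $\check T\to\check S$. This property characterizes it, because the source is flat and the map in (K3) for $H$ is generically an isomorphism.

*Proof of Theorem A(1).* Apply Proposition 3.3 over $k$ to the good submodules exhausting $\mathcal O(\check G)$. With Proposition 4.1, it shows that $\Theta$ is an injective graded algebra map
$$A_k(\rho)\to\mathcal O(\mathcal W_G\times_{\mathfrak c_G}J_H).$$
Cup product is dual to the coaction. So the image consists of the functions satisfying $f(wj,j')=f(w,\rho_J(j)j')$, which form $\mathcal O(Y(\rho)_k)$. The map is $\check G$-equivariant by functoriality in $V$. It is $J_H$-equivariant because $\theta$ is $H^*_S(Z)$-linear. ∎

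By Lemma 3.1 and parity, the filtrations by orbits and by good submodules induce filtrations of $A_k(\rho)$ whose quotients are $R_H$-free and commute with change of coefficients. This proves Theorem A(2) except for finite generation, which is proved in §6.

*Remark.* Condition (c) cannot be dropped from Proposition 3.3. Take $k=\mathbb F_p$ and $\rho:\mathbb G_m\to GL_2$ given by $t\mapsto\operatorname{diag}(t^p,t^{-p})$. Then $\rho_J$ is trivial. For $V=k$, the source of $\Theta$ has rank one, while the stated image is $R_S[z^{\pm1}]$.

## 5. Levi subgroups: proof of Theorem A(3)

Use the same $\kappa$ for $L$ and $G$. Let $\check P=\check L\check U_P\supset\check B$, and let $\mathcal S_L$ be a Kostant slice through the projection $e_L$ of $e$ to $\check{\mathfrak l}$. Macerato's variety is the Whittaker reduction of $T^*(\check G/\check U_P)=\check G\times^{\check U_P}\check{\mathfrak p}$ with respect to $\check L$. By (K2) for $\check L$, it is
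$$M=\check G\times^{\check U_P}(\mathcal S_L+\check{\mathfrak u}_P).$$
We grade it by $t[g,y]=[gh(t),t*y]$. Replacing $h$ by $h_L$ here corresponds to Macerato's shift of degrees on the components of $\mathrm{Gr}_L$.

Let $M^\circ\subset M$ be the open set where $y$ is regular in $\check{\mathfrak g}$. We show that $M^\circ\cong Y(L\subset G)$.

The map $\check G\times^{\check P}\check{\mathfrak p}\to\check{\mathfrak g}\times_{\mathfrak c_G}\mathfrak c_L$ is proper. On each geometric fibre over $\Lambda$, it is an isomorphism over the regular semisimple locus, and it is quasi-finite over $\Sigma^\circ$ by (K4). Since $\Sigma^\circ$ is smooth, the map is an isomorphism over $\Sigma^\circ$ by Zariski's main theorem.

A regular element $y\in\check{\mathfrak p}$ has regular image in $\check{\mathfrak l}$, again by the criterion in (K4). So (K2) for $\check L$ shows that $M^\circ\to\Sigma^\circ$ is a $\check G$-equivariant $J_L$-torsor.

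Restrict this torsor to $\mathcal S\times_{\mathfrak c_G}\mathfrak c_L\cong\mathfrak c_L$. The grading action corrected by $h^{-1}$ fixes $[1,e]$, so (K5) gives an equivariant section $\sigma$. For $j\in J_G$ we have $j\sigma=\sigma\varphi(j)$, where $\varphi$ is induced by $Z_{\check G}(y)\subset\check P\to\check L$. At regular semisimple points $\varphi$ is the identity of $\check T$, so $\varphi=\rho_J$. Hence $(g,j')\mapsto g\sigma j'$ descends to a map of $J_L$-torsors
$$Y(L\subset G)\xrightarrow{\ \sim\ }M^\circ.\tag{5.1}$$
It is equivariant for $\check G$ and $\mathbb G_m$.

The map $M\to\mathfrak c_L$ is smooth with irreducible fibres. The open set $M^\circ$ meets every fibre and contains all fibres over $\Delta_G\ne0$. So its complement has codimension at least 2, over every field. Since $M_k$ is normal, $\mathcal O(M_k)=\mathcal O(M_k^\circ)$. ∎

## 6. Finite generation

We adapt the filtration arguments of [GR], [BFN1, §6] and [Gi, §7]. Write $A=A_k(\rho)$.

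**Step 1: the torus of $G$.** Put $B^T=A_k(T\subset G)=\bigoplus_{\nu\in X_*(T)}B^T_\nu$. By §5, $B^T=\mathcal O(\check G\times^{\check U}\check{\mathfrak b})$. So $B^T_\nu$ is the space of sections of a line bundle on $\check G\times^{\check B}\check{\mathfrak b}$, which is projective over $\check{\mathfrak g}$. For $\nu$ in a suitable closed Weyl chamber these bundles are globally generated. The part of $B^T$ over that chamber is therefore finitely generated. The group $N_G(T)$ acts on $B^T$ by ring automorphisms and permutes the chambers transitively. Hence $B^T$ is finitely generated.

**Step 2: the torus of $H$.** Put $B=A_k(\rho|_S)=\bigoplus_{\mu\in X_*(S)}B_\mu$. By parity, $B_\mu=R_S\otimes_{R_T}B^T_{\rho\mu}$. Let $B_+$ be the sum over the monoid $X_*(S)^+$ of $H$-dominant coweights. It is the degree zero part of
$$(R_S\otimes_{R_T}B^T)\otimes_k k[X_*(S)^+]$$
for the $X_*(T)$-grading $\nu-\rho\mu$. So $B_+$ is finitely generated.

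**Step 3: leading terms.** Put $\tilde A=R_S\otimes_{R_H}A$ and $K=\operatorname{Frac}R_S$. By (3.1), the pushforward $B\to\tilde A$ is a ring map. It is an isomorphism over $K$. Thus each $a\in\tilde A$ has components $a_\mu\in B_\mu\otimes K$.

For dominant $\mu$, let $A_{\le\mu}$ and $A_{<\mu}$ be the cohomology with supports in $\overline{\mathrm{Gr}_H^\mu}$ and in its boundary. By parity they are submodules of $A$ with flat quotients, and $A_{<\mu}=\sum_{\mu'<\mu}A_{\le\mu'}$. An element lies in either submodule exactly when its components are supported on the corresponding fixed points. It follows that for $a\in A_{\le\mu}$ and $a'\in A_{\le\mu'}$,
$$aa'\in A_{\le\mu+\mu'},\qquad (aa')_{\mu+\mu'}=a_\mu a'_{\mu'}.$$
Elements of $A$ are $W_H$-invariant. So $a\in A_{\le\mu}$ and $a_\mu=0$ imply $a\in A_{<\mu}$.

The cell $C_\mu$ is open in $\overline{\mathrm{Gr}_H^\mu}$. Its Euler class is $\epsilon_\mu=\prod_{\beta>0}\beta^{\langle\beta,\mu\rangle}$, where $\beta$ runs over the positive roots of $H$. Note that $\epsilon_{\mu+\mu'}=\epsilon_\mu\epsilon_{\mu'}$. Our complex is a sum of shifted constant sheaves on $C_\mu$, so its cohomology there is $\epsilon_\mu^{-1}B_\mu$. Restriction to $C_\mu$ is surjective by parity. Hence $a\mapsto\epsilon_\mu a_\mu$ maps $R_S\otimes_{R_H} A_{\le\mu}$ onto $B_\mu$.

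Consequently
$$D=\bigoplus_{\mu\in X_*(S)^+}\{\epsilon_\mu a_\mu:a\in A_{\le\mu}\}$$
is an $R_H$-subalgebra of $B_+$ with $R_S\cdot D=B_+$. So $B_+$ is finite over $D$, and $D$ is finitely generated by the Artin–Tate lemma. Lifts of homogeneous generators of $D$ generate $A$, by induction on $\mu$. This completes the proof of Theorem A. ∎

## 7. Singularities

Let $k$ be algebraically closed, with $N$ invertible in $k$. Put $Y=Y(\rho)_k$, $\overline Y=\operatorname{Spec}A$ and $r=\operatorname{rk}H$. Define
$$\Sigma=\check{\mathfrak g}\times_{\mathfrak c_G}\mathfrak c_H,\qquad\tilde\Sigma=\check{\mathfrak g}\times_{\mathfrak c_G}\mathfrak s .$$

The scheme $\tilde\Sigma$ is a graded complete intersection, flat over $\mathfrak s$, with fibre $\mathcal N$ over $0$. By (K4) it is smooth in codimension one, so it is normal and irreducible. The map $\tilde\Sigma\to\Sigma=\tilde\Sigma/W_H$ is finite and generically étale.

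The torsor $Y\to\Sigma^\circ$ has connected geometric generic fibre, so $Y$ is irreducible. Since $Y$ is smooth and quasi-affine and $A$ is finitely generated, $\overline Y$ is a normal variety. It contains $Y$ with complement of codimension at least 2.

Choose $\gamma\in\mathcal O(\check{\mathfrak g})$ that vanishes on the irregular locus and satisfies $\gamma(e)\ne0$. It is nonzero on $\Sigma$. The open set $Y_\gamma$ is affine, so $A[\gamma^{-1}]=\mathcal O(Y_\gamma)$ is regular.

The plan is to transfer the mild singularities of $\tilde\Sigma$ to $\overline Y$. This works because the ramification of $\mathfrak s\to\mathfrak c_H$ exactly cancels the degeneration of $J_H$ relative to the torus $\check S$. Comparison with a torus modulo the Weyl group is also the idea of [Be].

### 7.1. The volume form

**Lemma 7.1.** *There are a nowhere vanishing top form $\Omega$ on $Y$ and a generator $\tilde\Omega$ of the canonical sheaf of $\tilde\Sigma$, invariant up to sign under $W_H$, such that*
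$$\mathbb L:=k(Y)\otimes_{k(\Sigma)}k(\tilde\Sigma)=k(\tilde\Sigma)(z_1,\dots,z_r)$$
*and, over $\mathbb L$,*
$$\Omega=\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_r}{z_r}\wedge\tilde\Omega .$$

*Proof.* Let $u_1,\dots,u_r$ be homogeneous generators of $R_H$, viewed as invariant polynomials on $\check{\mathfrak h}$. At a regular element, their gradients lie in its centralizer and are independent by (K1). So they form a basis of $\operatorname{Lie}J_H$. Let $\lambda$ be the dual relative volume form on the torsor $Y\to\Sigma^\circ$.

Let $\eta$ be the relative volume form of $\check{\mathfrak g}_{\rm reg}\to\mathfrak c_G$ obtained by dividing the constant volume forms. Choose a basis of $X_*(S)=X^*(\check S)$. It gives coordinates $x_j$ on $\mathfrak s$ and $z_j$ on $\check S$. Put
$$\Omega=\lambda\wedge\eta\wedge du_1\wedge\dots\wedge du_r,\qquad\tilde\Omega=\eta\wedge dx_1\wedge\dots\wedge dx_r .$$
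The first form vanishes nowhere on $Y$. The second generates the canonical sheaf outside codimension 2, hence everywhere.

Over $k(\tilde\Sigma)$, the group $J_H$ is the split torus $\check S$ by (K3), so the torsor is trivial. This gives the description of $\mathbb L$.

Let $e_H$ be the principal nilpotent of $\check{\mathfrak h}$. Since $u_i(e_H+x)=u_i(x)$, the map in (K3) sends the gradient of $u_i$ to $d(u_i|_{\mathfrak s})\in\mathfrak s^*=\operatorname{Lie}\check S$. Thus, with $\delta=\det(\partial u_i/\partial x_j)$,
$$\bigwedge_j\frac{dz_j}{z_j}=\delta\,\lambda\ \text{ along the fibres},\qquad \bigwedge_i du_i=\delta\bigwedge_j dx_j .$$
The formula follows. ∎

### 7.2. Proof of Theorem B(1)

The nilpotent cone has rational singularities. By Elkik's deformation theorem [El], so does $\tilde\Sigma$ at its vertex. The contracting $\mathbb G_m$-action extends this to all of $\tilde\Sigma$. So $\tilde\Omega$ is regular on a resolution $\Sigma'\to\tilde\Sigma$.

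The form $\Omega$ trivializes the canonical sheaf of $\overline Y$. For a divisorial valuation $v$ with centre on $\overline Y$, put $a(v)=1+\operatorname{ord}_v\Omega$. We show that $a(v)>0$.

If $v$ is trivial on $k(\Sigma)$, then $v(\gamma)=0$. Its centre then meets the smooth open set $Y_\gamma$, so $a(v)\geq1$.

Otherwise, extend $v$ to a divisorial valuation $\tilde v$ of $\mathbb L$, with ramification index $m$. By the Hurwitz formula, $a(\tilde v)=m\,a(v)$. The valuation $\tilde v$ is nonnegative on $\mathcal O(\tilde\Sigma)$, because this ring is integral over $\mathcal O(\Sigma)$. So it has a centre on $\Sigma'\times(\mathbb P^1)^r$.

This centre does not dominate $\Sigma'$. Near the generic point of its image, choose a smooth hypersurface $\{y=0\}\subset\Sigma'$ containing that image. By Lemma 7.1, $\Omega/y$ has at most logarithmic poles along the simple normal crossing divisor formed by $\{y=0\}$ and the divisors $\{z_j=0,\infty\}$. A logarithmic top form has at most a simple pole along every divisorial valuation. Hence $a(\tilde v)\ge\tilde v(y)>0$.

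Since $a(v)$ is an integer, $\operatorname{ord}_v\Omega\ge0$. Thus $\overline Y$ has canonical singularities and trivial canonical sheaf. It is therefore Gorenstein with rational singularities [KM, Theorem 5.22].

The variety $Y$ is symplectic: it is the variety $\mathrm{Wh}(J_H)$ of [Gi, §§1.2, 2.1]. Its form extends nondegenerately to the smooth locus of $\overline Y$, because the complement of $Y$ has codimension at least 2. By [Na, Theorem 6], a variety with rational Gorenstein singularities and a symplectic form on its smooth locus has symplectic singularities. ∎

### 7.3. Proof of Theorem B(2)

Let $\operatorname{char}k=p$. A nonzero rational top form $\beta$ on a variety defines a $p^{-1}$-linear map $\phi_\beta$ of its function field by
$$\mathrm C(f\beta)=\phi_\beta(f)\,\beta,$$
where $\mathrm C$ is the Cartier operator. Suppose that the variety is normal and that $\beta$ generates its canonical sheaf. Then $\phi_\beta$ preserves regular functions, and every $p^{-n}$-linear endomorphism of the structure sheaf has the form $\phi_\beta^n(f\,\cdot)$. See [ST] for this and for the basic properties of test ideals.

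**Lemma 7.2.** *The varieties $\mathcal N$ and $\tilde\Sigma$ are strongly F-regular.*

*Proof.* Let $O$ be a nilpotent orbit of dimension $2n$. The Pfaffian of its symplectic form is a $\check G$-invariant volume form, homogeneous of degree $n$ under dilation. Let $\phi_O$ be the associated map. It sends degree $d$ to degree $(d+n)/p-n$.

Let $\phi$ be this map for the regular orbit. It generates the $p^{-1}$-linear endomorphisms of $\mathcal O(\mathcal N)$. Kumar, Lauritzen and Thomsen [KLT] proved that $T^*(\check G/\check B)$ is Frobenius split in good characteristic. So $\mathcal O(\mathcal N)$ is split, and $\phi$ is surjective.

Suppose that $\mathcal N$ is not strongly F-regular. Its test ideal is then nonzero, proper, and stable under $\phi$ and $\check G$. Since $\phi$ is surjective, this ideal is radical and its minimal primes are $\phi$-stable. Such a prime defines the closure of an orbit $O$ with $\dim O<\dim\mathcal N$.

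The map $\phi$ induces a surjective, hence nonzero, map on $\mathcal O(\overline O)$, where $\overline O$ is the closure in $\mathcal N$. This map equals $\phi_O(f\,\cdot)$ for a unique rational function $f$ on $O$. By $\check G$-invariance, $f$ is a nonzero constant. Comparing degrees gives $\dim O=\dim\mathcal N$, a contradiction.

For F-finite Gorenstein local rings, strong F-regularity is equivalent to F-rationality, and it lifts from a quotient by a regular sequence [HH1; HH2, §4]. So $\tilde\Sigma$ is strongly F-regular at its vertex. The locus where this fails is closed and $\mathbb G_m$-stable, so it is empty. ∎

By Lemma 7.2 there are $n\geq1$ and $f\in\mathcal O(\tilde\Sigma)$ with $\phi^n_{\tilde\Omega}(f\gamma)=1$. The map $\phi_{\tilde\Omega}$ commutes with $W_H$, and $\gamma$ is invariant. Since $p\nmid|W_H|$, we may average and assume that $f\in\mathcal O(\Sigma)\subset A$.

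The Cartier operator commutes with finite separable extensions, is multiplicative, and fixes each $dz_j/z_j$. By Lemma 7.1, the maps $\phi_\Omega$ and $\phi_{\tilde\Omega}$ are therefore restrictions of one map on $\mathbb L$. In particular, they agree on $k(\Sigma)$.

So $a\mapsto\phi_\Omega^n(fa)$ is a $p^{-n}$-linear endomorphism of $A$ that sends $\gamma$ to $1$. Since $A[\gamma^{-1}]$ is regular, the criterion of Hochster and Huneke [HH1, Theorem 3.3] shows that $A$ is strongly F-regular. In particular $A$ is Cohen–Macaulay. Its canonical module is generated by $\Omega$, so it is Gorenstein. ∎

### 7.4. Proof of Corollary C

Parts (1), (2) and (3) are Theorem B for a Levi inclusion, a graph $H\to H\times G$, and a diagonal $G\to G^b$.

For (4), let $Q^\circ\subset\check G\times^{\check U_P}\check{\mathfrak p}$ be the open set where $y$ is regular. Consider the map
$$M\times\check L\to\check G\times^{\check U_P}\check{\mathfrak p},\qquad([g,y],l)\mapsto[gl,\operatorname{Ad}_{l^{-1}}y].$$
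It is a $J_L$-torsor over the preimage of $\check{\mathfrak l}_{\rm reg}$. By (K4) and §5, the complement of $Q^\circ$ has codimension at least 2. Using (5.1), we have
$$Q^\circ=\frac{M^\circ\times\check L}{(mj,l)\sim(m,jl)},\qquad Y(L\to L\times G)=\frac{M^\circ\times\check L}{(mj,l)\sim(m,lj)} .$$
It remains to identify these two quotients.

Let $\tau$ be a Chevalley anti-involution of $\check L$ that fixes $\check T$ pointwise. It preserves the adjoint quotient. A constant element conjugates $\tau(\mathcal S_L)$ into $e_L+\check{\mathfrak b}_L^-$. So (K2) gives a morphism $n:\mathcal S_L\to\check L$ with $\tau(s)=\operatorname{Ad}_{n(s)}s$.

The automorphism $j\mapsto n^{-1}\tau(j)n$ of $J_L$ is the identity of $\check T$ at regular semisimple points, so it is the identity. Hence $n^{-1}\tau(lj)=j\,n^{-1}\tau(l)$. The map $(m,l)\mapsto(m,n^{-1}\tau(l))$ therefore induces an isomorphism $Y(L\to L\times G)\cong Q^\circ$.

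Thus $\mathcal O(T^*(\check G/\check U_P))\cong A(L\to L\times G)$, which has rational Gorenstein singularities by Theorem B. Namikawa's criterion applies to the canonical symplectic form of the cotangent bundle. By [FL, Theorem 1.6], this proves [FL, Conjecture 1.7]. ∎
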